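# An elementary proof that 1/27 is a uniform Turán density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garbe, Král' and Lamaison gave a sufficient condition for a 3-graph to have uniform Turán density 1/27, and an infinite family satisfying it. The known proofs depend on the hypergraph regularity method, either through reduced hypergraphs or through the palette theorem. We give a short proof from the definition. The upper bound uses one partition of the vertex set, one application of Ramsey's theorem, and the Cauchy–Schwarz and AM–GM inequalities.

## 1. Introduction

A 3-graph $H$ with vertex set $V$ is *$(d,\eta)$-dense* if every $U\subseteq V$ spans at least $d\binom{|U|}{3}-\eta|V|^3$ edges. The *uniform Turán density* $\pi_u(F)$, which goes back to Erdős and Sós [1], is the supremum of all $d\in[0,1]$ such that, for every $\eta>0$, there are arbitrarily large $F$-free $(d,\eta)$-dense 3-graphs.

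In a triple $u<v<w$, the pairs $uv$, $uw$, $vw$ have the *roles* left, top and right, respectively. An ordering of the vertices of a 3-graph is *vanishing* if each pair has the same role in all edges containing it. Reiher, Rödl and Schacht [11] proved that $\pi_u(F)=0$ if $F$ has a vanishing ordering, and that $\pi_u(F)\ge 1/27$ otherwise. Garbe, Král' and Lamaison [3] showed that $1/27$ is attained.

For distinct roles $\rho_1,\rho_2$, call $F$ *$(\rho_1,\rho_2)$-decomposable* if it has a vertex ordering and an edge partition $F_1\cup F_2$ such that:

- the ordering is vanishing for both $F_1$ and $F_2$;
- a pair shared by an edge of $F_1$ and an edge of $F_2$ has role $\rho_1$ in the former and role $\rho_2$ in the latter.

**Theorem 1** ([3, Theorem 15]). *If $F$ has no vanishing ordering and is both (right, left)-decomposable and (top, left)-decomposable, then $\pi_u(F)=1/27$.*

**Theorem 2** ([3, Theorem 3]). *There are infinitely many 3-graphs with uniform Turán density $1/27$.*

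### Previous proofs

The proof in [3] starts from Reiher's reduction to reduced hypergraphs [10, Theorem 3.3], which rests on hypergraph regularity and counting. It continues with nine lemmas, most of them Ramsey-type selection arguments. Lin, Wang and Zhou [6] extended this method to higher uniformities.

The shortest proof I know of is due to Lin, Wang, Zhou and Zhou [7], who deduce Theorem 1 from Lamaison's palette theorem [4]. That deduction is very short, but the difficulty lies in the palette theorem. Its proof again starts from Reiher's reduction, and then runs many rounds of random sampling and Ramsey's theorem.

### What is new

We prove Theorems 1 and 2 in full, without assuming any result about uniform Turán densities. The proof uses no hypergraph regularity, counting, embedding or removal lemma. The upper bound never partitions the pairs of the host, so it needs neither reduced hypergraphs nor palettes.

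From dense $F$-free hosts we obtain a number $t(G)$ for each ordered 3-graph $G$, with $t(F)=0$ (Section 2). Two operations on vertices show that $t(F)>0$ would follow from $t(D)>0$ for a suitable two-edge 3-graph $D$ (Section 3). Above density $1/27$, AM–GM supplies such a $D$ (Section 4).

The idea of splitting, reordering and cloning vertices in an order-invariant random hypergraph is due to Li and Liu [5]. They use it to characterize zero densities, and they obtain their random model by the hypergraph regularity method. There are three new points here.

1. A vertex partition given by a simple extremal choice (Lemma 3) replaces that method.
2. One second-moment computation, needing only this partition and order-invariance, handles both splitting and reordering (Lemma 5).
3. The same operation yields the sharp threshold $1/27$ (Lemma 7).

Lemma 3 is an energy argument in the style of Frieze and Kannan [2]. The use of AM–GM on the three roles and the examples in Section 5 come from [3]. The lower-bound construction comes from [11].

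### Tools

We cite two textbook results. The second is used only for the lower bound.

- **Ramsey's theorem** [9]. For all $n,r$ there is $N$ such that every $r$-colouring of the $n$-subsets of $[N]=\{1,\dots,N\}$ has a $2n$-set whose $n$-subsets all have the same colour.
- **The bounded differences inequality** [8]. If $f$ is a function of $m$ independent variables, and changing one variable changes $f$ by at most $c$, then $\mathbb P(f\le \mathbb Ef-\lambda)\le \exp(-2\lambda^2/(mc^2))$ for all $\lambda>0$.

## 2. An order-invariant random model

For subsets $X,S,T$ of a finite set, with $X$ nonempty, put
$$\mu_X(S)=\frac{|S\cap X|}{|X|},\qquad \operatorname{cov}_X(S,T)=\mu_X(S\cap T)-\mu_X(S)\mu_X(T).$$

**Lemma 3.** *Let $S_1,\dots,S_m$ be random subsets of a finite set $V$, let $x\in V$ be uniform and independent of them, and let $\delta>0$. There is a partition of $V$ into at most $2^{m/\delta^2}$ classes such that the class $X$ containing $x$ satisfies*
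$$\mathbb E\,|\operatorname{cov}_X(S_j,T)|\le\delta\qquad\text{for every } j \text{ and every fixed } T\subseteq V.$$

*Proof.* For a partition $\mathcal P$, let $\mathcal E(\mathcal P)=\sum_j\mathbb E\,\mu_X(S_j)^2\in[0,m]$. Choose $\mathcal P$ to maximize
$$\mathcal E(\mathcal P)-\delta^2\log_2|\mathcal P|.$$
Comparison with the one-class partition gives $|\mathcal P|\le 2^{m/\delta^2}$.

Cut every class by $T$ to obtain $\mathcal P'$, and let $X'$ be the new class of $x$. The variable $W_j=\mu_{X'}(S_j)-\mu_X(S_j)$ has mean zero given $X$ and $S_j$. Since $|\mathcal P'|\le2|\mathcal P|$, maximality gives
$$\sum_j\mathbb E\,W_j^2=\mathcal E(\mathcal P')-\mathcal E(\mathcal P)\le\delta^2 .$$
Finally, $\operatorname{cov}_X(S_j,T)=\mathbb E[W_j\mathbf 1_T(x)\mid X,S_j]$, so $\mathbb E|\operatorname{cov}_X(S_j,T)|\le\mathbb E|W_j|\le\delta$. ∎

Given vertices $x_1,x_2,\dots$ of a 3-graph $H$ and a graph $A$ on their indices, write
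$$R=\{ijk: x_ix_jx_k\in H\},\qquad S_A=\{y\in V(H): yx_ix_j\in H\text{ for all }ij\in A\}.$$
Thus $R$ is a 3-graph on the indices. By the vertices of a graph we mean the endpoints of its edges.

**Lemma 4.** *Let $0\le d<\pi_u(F)$ and $n\ge3$. There are a 3-graph $H$ and nonempty sets $X_1,\dots,X_n\subseteq V(H)$, not necessarily distinct, such that the following hold for independent uniform vertices $x_i\in X_i$.*

*(a) Any two order-isomorphic 3-graphs on subsets of $[n]$ are contained in $R$ with probabilities differing by at most $1/n$.*

*(b) $\mathbb E|\operatorname{cov}_{X_i}(S_A,S_B)|\le1/n$ whenever $A,B$ are vertex-disjoint graphs avoiding $i$.*

*(c) $R$ contains a copy of $F$ with probability at most $1/n$.*

*(d) Some triple belongs to $R$ with probability at least $d-4/n$.*

*Proof.* Choose $N$ large in terms of $n$, then $\delta>0$ small in terms of $N$, and then $\kappa>0$ small in terms of $N$ and $\delta$. Let $H$ be an $F$-free $(d,\eta)$-dense 3-graph on a set $V$, with $\eta$ and $1/|V|$ small in terms of $n$ and $\kappa$.

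*Property (b).* Start with independent uniform $x_1,\dots,x_N\in V$. Take the partition given by Lemma 3 for the $m=2^{\binom N2}$ random sets $S_A$, and let $X_i$ be the class of $x_i$. If $A,B$ are vertex-disjoint and avoid $i$, then $S_A,S_B,X_i$ are independent. Conditioning on $S_B$ therefore gives $\mathbb E|\operatorname{cov}_{X_i}(S_A,S_B)|\le\delta$.

Let $\Delta$ be the sum of these absolute covariances over all such $(A,B,i)$. The number of terms depends only on $N$, so $\mathbb E\Delta\le1/(3n)$. By Markov's inequality, $\mathbb E[\Delta\mid X_1,\dots,X_N]\le1/n$ with probability at least $2/3$. The probability that some $X_i$ has fewer than $\kappa|V|$ vertices is at most $N2^{m/\delta^2}\kappa\le1/3$.

We can thus fix $X_1,\dots,X_N$, all of size at least $\kappa|V|$, for which the conditional expectation of $\Delta$ is at most $1/n$. Given these classes, the $x_i\in X_i$ are independent and uniform, so (b) holds.

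*Property (a).* Identify each $n$-set $I\subseteq[N]$ increasingly with $[n]$. Colour $I$ by the list of numbers $\lfloor n\,\mathbb P(G\subseteq R)\rfloor$, where $G$ ranges over the 3-graphs on $I$. The number of colours is bounded in terms of $n$, so Ramsey's theorem gives a homogeneous $2n$-set. Keep its first $n$ elements and rename them $1,\dots,n$. Every subset of these is an initial segment of an $n$-subset of the homogeneous set, and (a) follows.

*Property (c).* If the $x_i$ are distinct, then $R$ is $F$-free. Two of them coincide with probability at most $n^2/(\kappa|V|)\le1/n$.

*Property (d).* Let $\mu=\frac1n\sum_{i=1}^n\mu_{X_i}$, and let $q$ be the probability that three independent samples from $\mu$ form an edge. Form a set $U$ by including each $y\in V$ independently with probability $\kappa|V|\mu(\{y\})\le1$. Uniform density gives
$$6e(U)\ge d|U|^3-3|V|^2-6\eta|V|^3,$$
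where $e(U)$ is the number of edges in $U$. We have $\mathbb E[6e(U)]=(\kappa|V|)^3q$ and $\mathbb E|U|^3\ge(\kappa|V|)^3$. Hence
$$q\ge d-\kappa^{-3}(3/|V|+6\eta)\ge d-1/n.$$
To sample from $\mu$, one picks a uniform index $i$ and then a uniform vertex of $X_i$. Three such indices fail to be distinct with probability at most $3/n$. This gives (d). ∎

Fix $F$ and $0\le d<\pi_u(F)$, and apply Lemma 4 for every $n$. There are countably many finite ordered 3-graphs $G$. By diagonalization, we can let $n\to\infty$ along a subsequence so that
$$t(G)=\lim\mathbb P(G\subseteq R)$$
exists for all of them. Here $G$ is placed on the positive integers in increasing order, and by (a) the choice of placement does not matter. By (c) and (d),
$$t(\text{one edge})\ge d,\qquad t(F)=0\ \text{ for every ordering of }F. \tag{1}$$

The function $t$ ignores isolated vertices and does not decrease when edges are deleted. Since the $x_i$ are independent, it is multiplicative over vertex-disjoint unions, however the parts are interleaved.

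## 3. Two operations

The *link* of a vertex $v$ in $G$ is the graph $\{uw:vuw\in G\}$.

**Lemma 5.** *Let $v$ be a vertex of an ordered 3-graph $G$.*

*(i) (Cloning.) Form $G'$ by inserting, immediately after $v$, a new vertex $v'$ with the same link $A$ as $v$. Then $t(G')\ge t(G)^2$.*

*(ii) (Detaching.) Suppose the link of $v$ is the union of vertex-disjoint graphs $A$ and $B$, possibly empty. Insert a new vertex $v'$ anywhere such that no vertex of $A$ lies between $v$ and $v'$. Form $G'$ by replacing the edge $vuw$ with $v'uw$ for each $uw\in A$. Then $t(G')=t(G)$.*

*Proof.* Fix $M$. Place the vertices of $G'$ increasingly on the positive integers, reserving a block of $M$ slots $i_1,\dots,i_M$ for $v$ and a block of $M$ slots $j_1,\dots,j_M$ for $v'$. Let $Z$ be the indicator that all edges of $G$ avoiding $v$ belong to $R$. For a slot $i$, put $a_i=\mu_{X_i}(S_A)$. Below, $o(1)$ refers to $n\to\infty$ with $M$ fixed.

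(i) Let $\bar a=\frac1M\sum_s a_{i_s}$. We have $\mathbb E[Za_{i_s}]=t(G)+o(1)$, and $\mathbb E[Za_{i_r}a_{i_s}]=t(G')+o(1)$ for $r\ne s$. By Cauchy–Schwarz,
$$t(G)^2\le\mathbb E[Z\bar a^2]+o(1)\le t(G')+1/M+o(1).$$
Let $n\to\infty$ and then $M\to\infty$.

(ii) Put $b_i=\mu_{X_i}(S_B)$. For each $s$, Lemma 4(b) gives
$$t(G)=\mathbb E[Z\,\mu_{X_{i_s}}(S_A\cap S_B)]+o(1)=\mathbb E[Za_{i_s}b_{i_s}]+o(1),$$
while $t(G')=\mathbb E[Za_{j_s}b_{i_s}]+o(1)$ by definition. Thus
$$t(G)-t(G')=\mathbb E[ZY_s]+o(1),\qquad\text{where } Y_s=(a_{i_s}-a_{j_s})b_{i_s}\in[-1,1].$$

We claim that the $Y_s$ are nearly orthogonal. For distinct slots $i,j$, the number $\mathbb E[a_ia_j]$ is the probability that $R$ contains $\{iuw,\,juw:uw\in A\}$. No vertex of $A$ separates two slots, so these 3-graphs are all order-isomorphic. Hence all the numbers $\mathbb E[a_ia_j]$ have the same limit. Also, the $a$'s are independent of the $b$'s, because $A$ and $B$ are vertex-disjoint. For $r\ne s$ it follows that
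$$\mathbb E[Y_rY_s]=\mathbb E[(a_{i_r}-a_{j_r})(a_{i_s}-a_{j_s})]\cdot\mathbb E[b_{i_r}b_{i_s}]=o(1).$$
Averaging over $s$ and applying Cauchy–Schwarz, we get
$$(t(G)-t(G'))^2\le\mathbb E\Big[\Big(\frac1M\sum_sY_s\Big)^2\Big]+o(1)\le \frac1M+o(1).$$
Let $n\to\infty$ and then $M\to\infty$. ∎

Taking $B=\varnothing$ in (ii) shows that two consecutive vertices lying in no common edge can be swapped without changing $t$.

**Corollary 6.** *Let $G$ and $D$ be ordered 3-graphs. Suppose each edge $e$ of $G$ is given an increasing bijection $\varphi_e$ onto an edge of $D$, and that $\varphi_e$ and $\varphi_{e'}$ agree on $e\cap e'$ whenever $|e\cap e'|=2$. If $t(D)>0$, then $t(G)>0$.*

*Proof.* Two edges through $v$ with different values of $\varphi_e(v)$ share no other vertex, and this stays true when other vertices are split. By repeated detaching, we can therefore replace each $v$ by consecutive vertices $(v,z)$, $z\in V(D)$, so that each edge $e$ becomes $\{(v,\varphi_e(v)):v\in e\}$.

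The second coordinate now increases along every edge. So two consecutive vertices with decreasing second coordinates lie in no common edge, and can be swapped. Use such swaps to sort the vertices by their second coordinate. None of these steps changes $t$.

The result is a subgraph of the ordered 3-graph obtained from $D$ by replacing each vertex with an interval of $|V(G)|$ clones. That 3-graph has positive $t$ by Lemma 5(i). ∎

## 4. The threshold 1/27

A *conflict* is an ordered 3-graph consisting of two edges that share a pair, where the pair has different roles in the two edges.

**Lemma 7.** *If $t(\text{one edge})>1/27$, then $t(D)>0$ for some conflict $D$.*

*Proof.* All probabilities in this proof are limits along our subsequence. They exist by inclusion–exclusion.

A *book* of role $\rho$ and size $s$ is a set of $s$ triples containing a common pair, which has role $\rho$ in each of them. It is *hit* if at least one of its triples belongs to $R$. Books of the same role and size are order-isomorphic. By inclusion–exclusion, the probability $q_\rho(s)$ of being hit therefore depends only on $\rho$ and $s$. It is nondecreasing in $s$ and at most $1$, so $q_\rho(s+1)-q_\rho(s)\to0$.

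Suppose $t(D)=0$ for every conflict $D$. Take three books of size $s$ on the same pair, one of each role. Two of them are hit simultaneously with probability zero. Hence $\sum_\rho q_\rho(s)\le1$, and AM–GM gives $\prod_\rho q_\rho(s)\le1/27$.

Now take a triple $e$ with enough room around its vertices. On each of its three pairs, put a book of size $s$ with the role that the pair has in $e$, using $3s$ distinct new vertices. Let $G_1,G_2,G_3$ be any subsets of the respective books. Detaching once at each vertex of $e$ makes them vertex-disjoint, so
$$t(G_1\cup G_2\cup G_3)=t(G_1)\,t(G_2)\,t(G_3).$$
By inclusion–exclusion, all three books are hit with probability $\prod_\rho q_\rho(s)$.

Adding $e$ to the book of role $\rho$ gives a book of size $s+1$. So the probability that $e\in R$ while the original book is not hit equals $q_\rho(s+1)-q_\rho(s)$. Therefore
$$t(\text{one edge})\le\frac1{27}+\sum_\rho\big(q_\rho(s+1)-q_\rho(s)\big).$$
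Letting $s\to\infty$ gives a contradiction. ∎

**Proof of Theorem 1.** *Upper bound.* Reversing the ordering shows that a (top, left)-decomposable 3-graph is also (top, right)-decomposable. We may also interchange $F_1$ and $F_2$. Hence $F$ is $(\rho_1,\rho_2)$-decomposable for all distinct roles $\rho_1,\rho_2$.

Suppose $1/27<d<\pi_u(F)$, and construct $t$ as in Section 2. By (1) and Lemma 7, there is a conflict $D=\{e_1,e_2\}$ with $t(D)>0$. Let $\rho_i$ be the role of the common pair in $e_i$. Take a $(\rho_1,\rho_2)$-decomposition $F_1\cup F_2$ of $F$, with its ordering. For $e\in F_i$, let $\varphi_e$ be the increasing bijection from $e$ to $e_i$.

These maps agree on shared pairs. A pair shared by two edges of the same $F_i$ has the same role in both, so both maps send it increasingly to the same pair of $e_i$. A pair shared by an edge of $F_1$ and an edge of $F_2$ is sent increasingly to $e_1\cap e_2$ by both maps. Corollary 6 gives $t(F)>0$, contradicting (1).

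*Lower bound.* Label the pairs of $[n]$ left, top or right, independently and uniformly. Let $H$ consist of the triples in which the label of each pair equals its role. The natural ordering of $H$ is vanishing, so $H$ is $F$-free.

A set $U$ spans $\frac1{27}\binom{|U|}3$ edges in expectation, and changing one label changes this count by at most $n$. By the bounded differences inequality and a union bound over $U$, the probability that $H$ is not $(1/27,\eta)$-dense is at most $2^n\exp(-4\eta^2n^2)$. This tends to zero for every $\eta>0$, so $\pi_u(F)\ge1/27$. ∎

**Remark.** If $F$ has a vanishing ordering, then Corollary 6 applies with $D$ a single edge, and (1) forces $\pi_u(F)=0$. So the argument also proves the theorem of Reiher, Rödl and Schacht without hypergraph regularity.

## 5. Proof of Theorem 2

We check the hypotheses of Theorem 1 for the family from [3]. For $k\ge1$, let $F^k$ have vertices $a,b$ and $c_i,d_i,e_i$ for $0\le i\le k$. Its edges are the triples of consecutive terms in the three sequences
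$$a,b,c_0,\dots,c_k,d_k;\qquad a,b,d_0,\dots,d_k,e_k;\qquad a,b,e_0,\dots,e_k,c_k.$$

*There is no vanishing ordering.* In a vanishing ordering, if $uvw$ and $u'vw$ are edges, then $u$ and $u'$ have the same position relative to $v$ and $w$. Thus the first three terms have the same order pattern in all three sequences, and this pattern determines the pattern of every later three consecutive terms. Comparing the last two terms gives $c_k<d_k<e_k<c_k$ or its reverse, which is impossible.

*The two decompositions.* Let $F_1$ consist of the edge $e_{k-1}e_kc_k$, and let $F_2$ consist of all other edges. The only pair they share is $e_{k-1}e_k$.

Give $a$ and $b$ the indices $-2$ and $-1$. Order the vertices in three consecutive blocks, consisting of those with index congruent to $k-1$, $k$ and $k+1$ modulo $3$, respectively. End the first block with $e_{k-1}$, and begin the second with $c_k<d_k<e_k$.

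Apart from the last edge of each sequence, every edge has one vertex in each block. In such edges, the role of a pair is determined by its blocks. The two remaining edges of $F_2$ are $c_{k-1}c_kd_k$ and $d_{k-1}d_ke_k$. The only pairs they share with other edges are $c_{k-1}c_k$ and $d_{k-1}d_k$, and these are left in every edge containing them. So the ordering is vanishing for $F_2$, and trivially for $F_1$. The pair $e_{k-1}e_k$ is top in $F_1$ and left in $F_2$, so $F^k$ is (top, left)-decomposable.

Now swap the consecutive vertices $e_{k-1}$ and $c_k$. No edge of $F_2$ contains both, so the roles in $F_2$ are unchanged, while $e_{k-1}e_k$ becomes right in $F_1$. Thus $F^k$ is also (right, left)-decomposable. By Theorem 1, $\pi_u(F^k)=1/27$ for every $k\ge1$. ∎
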